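\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\PolSat}{\textnormal{\textsc{PolSat}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\fact}[1]{\medskip\noindent\textbf{(#1)}\ }

\title{Constraint satisfaction inside a single equation\\ over a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Exponential Time Hypothesis, a finite group in which equations can be solved in polynomial time has Fitting length at most two, and it is open which groups of Fitting length two are tractable. We attach to every finite group a family of relations and show that any $N$ constraints from this family can be written as one equation of length $2^{o(N)}$. Consequently, equation satisfiability is not in $\mathsf P$ as soon as one of these relations is not a coset, unless the hypothesis fails. For groups of Fitting length two with trivial Frattini subgroup, no other relation can be compressed in this way; this converse is unconditional for metabelian groups and otherwise uses the Constant Degree Hypothesis. We do not complete the classification. We show that a group of order $420$ behaves in a third, affine way, which defeats both random sampling and our reductions.
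\end{abstract}

\section{Introduction}

Whether an equation has a solution is one of the oldest algorithmic questions in algebra. Over a fixed finite structure it lies in $\mathsf{NP}$, and one would like to know which structural features make it easy. For \emph{systems} of equations over a finite group, Goldmann and Russell \cite{GR} gave a complete answer: the problem is in $\mathsf P$ for abelian groups and $\mathsf{NP}$-complete for all others. The case of a \emph{single} equation has proved much more delicate.

A polynomial over a finite group $G$ is a word $w$ in variables, their inverses and elements of $G$. The problem $\PolSat(G)$ asks whether $w=1$ has a solution in $G$. We write $\ell$ for the length of $w$. The problem is in $\mathsf P$ for nilpotent groups and $\mathsf{NP}$-complete for non-solvable ones \cite{GR}. It is also in $\mathsf P$ for semidirect products of a $p$-group by an abelian group \cite{FH}. Building on \cite{IKK,Weiss}, Idziak, Kawa{\l}ek, Krzaczkowski and Wei{\ss} \cite{IKKW20} proved that it is not in $\mathsf P$ for any solvable group of Fitting length at least three, unless the Exponential Time Hypothesis (ETH) fails. They asked which groups of Fitting length two are tractable.

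The closest earlier work on this question is their later paper \cite{IKKW22}. Assuming randomized ETH and the Constant Degree Hypothesis (CDH), it classifies the variants of the problem for programs and for variables with lists, and it settles $\PolSat$ for a wide class of groups. To our knowledge, all lower bounds for $\PolSat$ in Fitting length two come from a pair of minimal normal subgroups of coprime orders whose centralizers do not generate the group, as in the dihedral group of order $30$. Such a pair can count the same quantity modulo two primes, in the manner of Barrington, Beigel and Rudich \cite{BBR}.

\medskip
We show that such pairs are a special case of a more general mechanism, which connects $\PolSat$ with constraint satisfaction. Let $R\subseteq G^m$ be non-empty. An abelian minimal normal subgroup $V$ of $G$ \emph{detects} a tuple $t\in G^m$ if $t\notin R\cdot C_G(V)^m$. In other words, $t$ acts on $V$ differently from every member of $R$. We call $R$ \emph{robust} if every tuple outside $R$ is detected by two abelian minimal normal subgroups of coprime orders. The two subgroups may depend on the tuple.

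Write the product of all abelian minimal normal subgroups of $G$ as a direct product of $k$ of them. If $k\le1$, only the full relations $G^m$ are robust.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group with $k\ge2$.
\begin{enumerate}
\item[(i)] Fix finitely many robust relations. Every conjunction of $N$ constraints over them is equivalent to a single equation in the same variables, which can be computed in time
\[2^{O(N^{1-1/(2k-2)}\log N)}.\]
\item[(ii)] If some robust relation is not a coset of a subgroup, then $\PolSat(G)$ cannot be solved in time
\[2^{o\left((\log\ell/\log\log\ell)^{1+1/(2k-3)}\right)}\]
unless ETH fails. The same holds for every finite group having $G$ as a quotient.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) can be decided from the multiplication table (Remark~\ref{rem:decide}). Here are three cases in which it holds. The first is the pair criterion mentioned above.

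\begin{corollary}\label{cor:criteria}
Let $V_1,\dots,V_s$, $s\ge1$, be non-central abelian minimal normal subgroups of $G$ of pairwise coprime orders, and let $Q=G/\bigcap_iC_G(V_i)$. Under ETH, $\PolSat(G)\notin\mathsf P$ in each of the following cases:
\begin{enumerate}
\item[(a)] $s=2$ and $C_G(V_1)C_G(V_2)\ne G$;
\item[(b)] every non-identity element of $Q$ acts non-trivially on at least three of the $V_i$;
\item[(c)] $|Q|$ is a product of at most $s/2$ primes.
\end{enumerate}
\end{corollary}

Case (b) shows that hardness cannot be recognized by inspecting any bounded number of minimal normal subgroups. Given $h$, take a prime $q\ge h+2$, a Reed--Solomon code $\mathcal C\le\F_q^{h+2}$ of dimension $h$, and distinct primes $p_1,\dots,p_{h+2}\equiv1\pmod q$. Let $\mathcal C$ act non-trivially on $\Z_{p_i}$ through its $i$-th coordinate. The code has minimum distance three, so
\[(\Z_{p_1}\times\dots\times\Z_{p_{h+2}})\rtimes\mathcal C\]
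is hard. Yet factoring out any two of the $\Z_{p_i}$ leaves a direct product of $h$ groups $\Z_p\rtimes\Z_q$, which is tractable by \cite{FH}.

Our second result is a converse to Theorem~\ref{thm:main}(i).

\begin{theorem}\label{thm:converse}
Let $G$ have Fitting length at most two and trivial Frattini subgroup. Assume that $G$ is metabelian or that CDH holds. Then a non-empty relation $R\subseteq G^m$ is robust if and only if, for all $N$, the set $R^N$ is the solution set of an equation of length $2^{o(N)}$.
\end{theorem}

We fall short of a classification of $\PolSat$, because a group may have proper robust relations all of which are cosets. The last theorem describes such a group.

\begin{theorem}\label{thm:affine}
Let $G=F\rtimes\Z_2^2$ with $F=\Z_3\times\Z_5\times\Z_7$, where each of the three involutions of $\Z_2^2$ centralizes a different one of the three factors and inverts the other two.
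\begin{enumerate}
\item[(i)] All robust relations of $G$ are cosets. For every $n$ there is an equation of length $2^{O(n^{3/4}\log n)}$ with solution set $F^n$.
\item[(ii)] There is a constant $c$ with the following property. If an equation of length $\ell\ge2$ in $n$ variables is satisfiable, and $T$ is the image of its solution set in $(G/F)^n$, then some coset $W\subseteq(G/F)^n$ satisfies
\[|W\cap T|\ge\ell^{-c}\max\{|W|,|T|\}.\]
\end{enumerate}
\end{theorem}

By (i), trying polynomially many random assignments does not solve $\PolSat(G)$. By (ii), solution sets nevertheless always have a large affine part. This rules out short encodings of non-affine constraints even with uniquely determined auxiliary variables (Remark~\ref{rem:parsimonious}).

\section{Preliminaries}

\paragraph{Complexity and constraint satisfaction.}
ETH asserts that \textsc{3Sat} needs time $2^{\Omega(n)}$ on $n$ variables. By sparsification \cite{IPZ}, it implies that $3$-colourability of graphs with $n$ vertices and $m$ edges cannot be decided in time $2^{o(n+m)}$; see \cite[Theorem 14.6]{Cygan}.

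A \emph{polymorphism} of a relational structure is an operation which preserves all its relations when applied coordinatewise. A \emph{weak near-unanimity} operation is an operation $f$ of arity at least two with $f(x,\dots,x)=x$ and
\[f(y,x,\dots,x)=f(x,y,x,\dots,x)=\dots=f(x,\dots,x,y).\]
We need the hardness half of the algebraic theory of constraint satisfaction \cite{BJK,MM}; see also \cite{BKW}.

\fact{2.1} \emph{Let $\mathbb A$ be a finite structure with finitely many relations, including all one-element unary relations. If $\mathbb A$ has no weak near-unanimity polymorphism, then it primitively positively interprets the complete graph $K_3$. Hence a graph with $n$ vertices and $m$ edges can be translated in polynomial time into $O(n+m)$ constraints over $\mathbb A$ that are satisfiable exactly when the graph is $3$-colourable.}

\paragraph{Counting modulo prime powers.}
The following is the basic tool of \cite{BBR}. Let $\sigma_j$ be the $j$-th elementary symmetric polynomial. By Lucas' theorem we have:

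\fact{2.2} \emph{Over $\F_p$, the polynomial $\prod_{j<\alpha}(1-\sigma_{p^j}^{\,p-1})$ has degree less than $p^\alpha$. On a $0/1$ vector it equals $1$ if the number of ones is divisible by $p^\alpha$, and $0$ otherwise.}

\paragraph{Groups.}
All groups are finite. We write $v^g=g^{-1}vg$. A non-empty subset of a group is a coset of a subgroup if and only if it is closed under $xy^{-1}z$.

In Sections~\ref{sec:main} and~\ref{sec:converse}, unless stated otherwise, $V_1\times\dots\times V_k$ is the direct product fixed in the introduction, $p_i$ is the prime dividing $|V_i|$, and $C_i=C_G(V_i)$. Every abelian minimal normal subgroup is $G$-isomorphic to some $V_i$, so only the $V_i$ matter for robustness. We also use a theorem of Gasch\"utz \cite[Theorem A.10.6]{DH}.

\fact{2.3} \emph{If $G$ has trivial Frattini subgroup, then $\Fit(G)=V_1\times\dots\times V_k$, and $\Fit(G)$ has a complement in $G$.}

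\paragraph{Programs and the Constant Degree Hypothesis.}
A \emph{program} over a group is a product of factors, each of which is a group element depending on one input bit. It accepts if the product is $1$, and its length is the number of factors. Barrington, Straubing and Th\'erien \cite{BST} proved:

\fact{2.4} \emph{If a group has a normal $p$-subgroup with abelian quotient, then programs over it that compute the conjunction of $N$ bits have length $2^{\Omega(N)}$.}

\medskip
We use CDH in the following form: (2.4) remains true when ``abelian'' is replaced by ``nilpotent''. The hypothesis goes back to \cite{BST} and is usually phrased in terms of depth-three modular circuits \cite{IKKW22}. It is still open \cite{KS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Each $V_i$ sees an assignment only modulo $C_i$, so it notices only some of the violated constraints. It can count these modulo a power of $p_i$. The argument of \cite{BBR} needs two primes to count the \emph{same} number, and here the numbers differ. We get around this by grouping the constraints into blocks. A recursive test first forces two of the subgroups to agree on which blocks contain a violation. After that they can count blocks.

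Let $p_1,\dots,p_k$ be primes, not necessarily distinct. Call a $k\times N$ matrix of zeros and ones \emph{admissible} if every non-zero column has ones in two rows $i,j$ with $p_i\ne p_j$.

\begin{lemma}\label{lem:promise}
For $k\ge2$ there are polynomials $f_i\in\F_{p_i}[X_1,\dots,X_N]$, $1\le i\le k$, of degree at most $D=O(N^{1-1/(2k-2)})$, which take only the values $0,1$ on $\{0,1\}^N$ and have the following property. An admissible matrix with rows $e_1,\dots,e_k$ is zero if and only if
\[f_1(e_1)=\dots=f_k(e_k)=1.\]
The polynomials can be computed in time $(N+1)^{O(D)}$.
\end{lemma}

\begin{proof}
Call such a family of polynomials a \emph{test}. If all the primes are equal, only the zero matrix is admissible and the constant polynomials $1$ form a test. This also covers $k=1$. We proceed by induction on $k$.

Choose rows $a,b$ with $p_a\ne p_b$. Split the columns into $L=\lceil N/B\rceil$ blocks of size at most
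\[B=\lceil N^{(k-2)/(k-1)}\rceil.\]
The new test imposes three kinds of conditions.
\begin{enumerate}
\item On each block, the rows other than $a$ pass the test for those $k-1$ rows.
\item On each block, the rows other than $b$ pass the test for those $k-1$ rows.
\item For $i\in\{a,b\}$, the number of blocks on which row $i$ is non-zero is divisible by $P_i$, the least power of $p_i$ exceeding $\sqrt L$.
\end{enumerate}
Each condition says that certain $0/1$-valued polynomials equal $1$, where each polynomial reads a single row $i$ and is defined over $\F_{p_i}$. For the third condition, substitute into (2.2) the $L$ polynomials $1-\prod_{j\in\text{block}}(1-X_j)$. Let $f_i$ be the product of all polynomials that read row $i$.

The zero matrix satisfies all the conditions. Conversely, let an admissible matrix satisfy them. Suppose that row $a$ vanishes on some block. Then this block is still admissible after row $a$ is deleted, so by the first condition the whole block is zero. The second condition gives the same conclusion if row $b$ vanishes on a block. Thus rows $a$ and $b$ are non-zero on exactly the same blocks, namely the non-zero blocks of the matrix. By the third condition, the number of these blocks is divisible by $P_aP_b>L$. Hence it is zero.

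The third condition contributes degree
\[O(B\sqrt L)=O(N^{1-1/(2k-2)}).\]
The first two contribute nothing if $k=2$. For $k\ge3$ they contribute
\[O\bigl(L\cdot B^{1-1/(2k-4)}\bigr)=O(N^{1-1/(2k-2)}).\]
All polynomials met in the construction have degree at most $D$, hence at most $(N+1)^D$ monomials. This gives the time bound.
\end{proof}

The next lemma lets us evaluate these polynomials inside $G$. It is the usual functional completeness of matrix rings over finite fields. Let $V$ be an abelian minimal normal $p$-subgroup and let $\rho\colon G\to\operatorname{End}(V)$ be the conjugation action.

\begin{lemma}\label{lem:complete}
If $h\colon G^m\to\F_p$ depends only on its arguments modulo $C_G(V)$, then there are polynomials $u_1,\dots,u_r$ over $G$ such that
\[h(x)\cdot\mathrm{id}_V=\sum_{\nu=1}^r\rho(u_\nu(x))\qquad\text{for all }x\in G^m.\]
\end{lemma}

\begin{proof}
Let $E$ be the ring generated by $\rho(G)$. Since $V$ is a faithful simple $E$-module, Wedderburn's theorems identify $E$ with a full matrix ring over a finite field $\mathbb K$ of characteristic $p$.

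Sums of functions $x\mapsto\rho(u(x))$ form a ring of $E$-valued functions. It contains all constants and the functions $\rho(x_j)$. Using the matrix units $E_{ab}$, we see that it contains the scalar functions
\[\sum_lE_{la}\,\rho(x_j)\,E_{bl}=\rho(x_j)_{ab}\cdot\mathrm{id}_V.\]
These separate tuples that differ modulo $C_G(V)$. Every function on a finite power of $\mathbb K$ is a polynomial, so the ring contains $h\cdot\mathrm{id}_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let the constraints be $\tau_j\in R_j$ for $1\le j\le N$, where $\tau_j$ is a tuple of variables. Given an assignment $x$, put $e_{ij}(x)=1$ if $V_i$ detects the value of $\tau_j$ with respect to $R_j$, and $e_{ij}(x)=0$ otherwise. A satisfied constraint gives a zero column. By robustness, a violated constraint gives a column with ones in two rows belonging to different primes. So the matrix is admissible, and it is zero exactly when $x$ satisfies all the constraints.

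Take $f_1,\dots,f_k$ from Lemma~\ref{lem:promise}. By Lemma~\ref{lem:complete}, each $e_{ij}(x)\cdot\mathrm{id}_{V_i}$ is a sum of $O(1)$ terms $\rho_i(u(x))$ with $u$ of length $O(1)$. Substitute these sums into $1-f_i$ and multiply out. This writes $(1-f_i(e_i(x)))\cdot\mathrm{id}_{V_i}$ as a sum of $(N+1)^D2^{O(D)}$ terms $\rho_i(u_{i\nu}(x))$, with each $u_{i\nu}$ of length $O(D)$.

Fix $1\ne v_i\in V_i$ and put
\[w(x)=\prod_{i=1}^k\prod_\nu u_{i\nu}(x)^{-1}\,v_i\,u_{i\nu}(x).\]
The $i$-th factor lies in $V_i$. It equals $1$ if $f_i(e_i(x))=1$, and $v_i$ otherwise. The product of the $V_i$ is direct, so $w(x)=1$ exactly when all constraints hold. The length of $w$ and the time to write it down are $2^{O(D\log N)}$.
\end{proof}

For part (ii) we show that the robust relations live on a quotient of $G$ and include its multiplication.

\begin{lemma}\label{lem:K}
There is a normal subgroup $K$ of $G$ such that $R\cdot K^m=R$ for every robust $R\subseteq G^m$, and such that all cosets of $K$ and the relation $\{(x,y,z):xyz^{-1}\in K\}$ are robust.
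\end{lemma}

\begin{proof}
Let $K$ be the product of all normal subgroups $L$ such that $R\cdot L^m=R$ for all robust $R$. Then $K$ has this property too. For a prime $p$ put
\[K^{(p)}=\bigcap_{i:\,p_i\ne p}KC_i,\]
where an empty intersection means $G$.

Let $R\subseteq G^m$ be robust, $r\in R$ and $u\in(K^{(p)})^m$. Whenever $p_i\ne p$ we have $ru\in R\,K^mC_i^m=R\,C_i^m$. So $ru$ is detected only by $p$-groups, and therefore $ru\in R$. By the choice of $K$, it follows that $K^{(p)}=K$ for every $p$. This says that each element outside $K$ lies outside $KC_i$ and $KC_j$ for some $i,j$ with $p_i\ne p_j$.

The remaining relations have the form $\{t:u(t)\in K\}$ for a polynomial $u$. If $t$ is congruent modulo $C_i$ to a member of such a relation, then $u(t)\in KC_i$. Hence every tuple outside it is detected by two subgroups of coprime orders.
\end{proof}

That a non-coset relation makes linear equations hard is a theme of Feder and Vardi \cite{FV}. The polymorphism argument below is in the spirit of Larose and Z\'adori \cite{LZ}.

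\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $R$ be robust and not a coset, and put $A=G/K$. Since $R=RK^m$, the image $\overline R\subseteq A^m$ is not a coset either. Let $\mathbb A$ be the structure on $A$ whose relations are $\overline R$, the graph of multiplication, and all singletons. The preimages of these relations in $G$ are robust.

Suppose that $\mathbb A$ has a weak near-unanimity polymorphism $f$ of arity $n$. Then $f\colon A^n\to A$ is a homomorphism. Its restrictions to the $n$ factors are all the same endomorphism $\alpha$, so
\[f(x_1,\dots,x_n)=\alpha(x_1)\cdots\alpha(x_n).\]
Different factors of $A^n$ commute, so the image of $\alpha$ is abelian. Also $\alpha(x)^n=f(x,\dots,x)=x$, so $\alpha$ is bijective. Thus $A$ is abelian and $n$ is invertible modulo its exponent $e$. In additive notation, $f=n^{-1}(x_1+\dots+x_n)$.

Choose $j$ with $n^j>e$ and $n^j\equiv1\pmod e$. Composing $f$ with itself along a complete tree of depth $j$ shows that the sum of $n^j$ variables is a polymorphism. Substitute $x$ for one variable, $y$ for $e-1$ of them, and $z$ for the rest. The result is $x-y+z$. So $\overline R$ is a coset, a contradiction.

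By (2.1) and part (i), a graph with $N$ vertices and edges in total can now be translated into an equation that is satisfiable exactly when the graph is $3$-colourable. The translation takes time $2^{o(N)}$, and the length $\ell$ of the equation satisfies
\[\log\ell/\log\log\ell=O(N^{1-1/(2k-2)}).\]
The reciprocal of the exponent is $1+1/(2k-3)$. An algorithm with the stated running time would therefore decide $3$-colourability in time $2^{o(N)}$.

Finally, let $G=\widetilde G/L$. Lift the constants of $w$ to $\widetilde G$. Then $w=1$ is solvable in $G$ if and only if $w=g$ is solvable in $\widetilde G$ for one of the $|L|$ elements $g\in L$.
\end{proof}

\begin{remark}\label{rem:decide}
Non-empty intersections of robust relations are robust. View the three projections $G^3\to G$ as tuples indexed by $G^3$, and let $R_0$ be the least robust relation containing them. If $R_0$ omits the function $xy^{-1}z$, then it is not a coset.

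Conversely, let $r_1,r_2,r_3$ belong to a robust relation $R$. The functions $f\colon G^3\to G$ with $f(r_1,r_2,r_3)\in R$ form a robust relation containing the projections, hence containing $R_0$. So all robust relations are cosets exactly when $xy^{-1}z\in R_0$. This is a finite check.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:criteria}]
Here $V_i$ and $C_i$ refer to the subgroups in the statement. In each case we find a robust relation that is not a coset.

(a) Put $C=C_1C_2$. Every non-empty union of cosets of $C^2$ in $G^2$ is robust, since both $V_1$ and $V_2$ detect every tuple outside it. The group $(G/C)^2$ has at least four elements, so it has a non-empty subset that is not a coset.

(b) Regard $Q$ as a subgroup of $\prod_iG/C_i$. A subscript, either an index or a set of indices, denotes projection to those coordinates. By hypothesis, an element of $Q$ with at most two non-trivial coordinates is trivial.

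Call $X\subseteq Q^m$ \emph{closed} if it contains every $t\in Q^m$ with $t_i\in X_i$ for all but at most one $i$. The preimage in $G^m$ of a non-empty closed set is robust. Since $Q$ is non-trivial and closed, we can choose a minimal non-trivial closed subgroup $H\le Q$. We claim:

\begin{quote}
$(*)$ Let $\{1,\dots,s\}$ be the disjoint union of $\{e\}$, $I$ and $J$. Suppose that for every $h\in H$ there is $h'\in H$ with $h'_I=h_I$ and $h'_J=1$. Then $H_I=1$ or $H_J=1$.
\end{quote}

Assume that both projections are non-trivial, and put $H^*=\{h\in H:h_I=1\}$. This subgroup is proper because $H_I\ne1$. It is non-trivial because it contains $(h')^{-1}h$, whose projection to $J$ is $h_J$. To see that it is closed, let $t_i\in H^*_i$ for all $i\ne e'$. Then $t\in H$, and $t'$ is trivial outside the coordinates $e,e'$. Hence $t'=1$, so $t_I=1$ and $t\in H^*$. This contradicts the minimality of $H$ and proves $(*)$.

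Now consider the tuples $u(g,h)=g$ and $v(g,h)=h$, indexed by $H\times H$, and let $X=\{1,u,v\}$. This is not a coset, as $uv\notin X$. To show that it is closed, let $t_i\in X_i$ for all $i\ne e$. All entries of $t$ lie in $H$, because $H$ is closed. Partition the indices $i\ne e$ into sets $I_0,I_1,I_2$ on which $t_i$ equals $1,u_i,v_i$, respectively.

The map $g\mapsto t(g,1)$ satisfies the hypothesis of $(*)$ with $I=I_1$. So $H_{I_1}=1$ or $H_{I_0\cup I_2}=1$. In the second case $t$ agrees with $u$ outside coordinate $e$, whence $t=u$. Symmetrically, $H_{I_2}=1$ or $t=v$. If $H_{I_1}=H_{I_2}=1$, then $t$ is trivial outside coordinate $e$, whence $t=1$. Thus $X$ is closed.

(c) We induct on the number $\lambda\ge1$ of prime factors of $|Q|$, counted with multiplicity. We have $s\ge2\lambda$. If $\lambda=1$, then $C_1=C_2\ne G$ and (a) applies. Let $\lambda>1$ and suppose that (b) does not apply. Then some non-identity element of $Q$ acts non-trivially on at most two of the $V_i$. Discarding these replaces $Q$ by a proper quotient and leaves at least $2(\lambda-1)$ subgroups.
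\end{proof}

\begin{example}
The primes need not be distinct. Let $(x,y,z)\in\Z_2^3$ act on $\Z_3\times\Z_3\times\Z_5\times\Z_5\times\Z_7$ by the signs
\[(-1)^x,\quad(-1)^z,\quad(-1)^y,\quad(-1)^{x+z},\quad(-1)^{x+y}.\]
In the semidirect product, which has order $12600$, the centralizers of any two of the five factors generate the whole group.

A pair of group elements determines vectors $x,y,z\in\Z_2^2$. Let $R$ be the set of pairs with $x=y=0$ and $z\ne(1,1)$. If $(x,y)\ne0$, then at least two of $x,y,x+y$ are non-zero, and these belong to the primes $3,5,7$. If $x=y=0$ and $z=(1,1)$, the pair is detected through $z$ and $x+z$, which belong to $3$ and $5$. So $R$ is robust. It is not a coset, and hence this group is hard under ETH.
\end{example}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

One implication is Theorem~\ref{thm:main}(i). For the other, suppose that $R^N$ is the solution set of $w_N=1$, where $w_N$ has length $2^{o(N)}$. By (2.3) we have $G=F\rtimes H$ with $F=\Fit(G)=V_1\times\dots\times V_k$. The complement $H$ is nilpotent, and it is abelian if $G$ is metabelian.

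We first show that $R\cdot F^m=R$. Take $r\in R$ and $u\in F^m$. For $z\in\{0,1\}^N$, assign $r$ to the $j$-th block of variables if $z_j=0$, and $ru$ if $z_j=1$. Since $F$ is abelian and normal, and $w_N(r,\dots,r)=1$, the value of $w_N$ is $\prod_ja_j^{z_j}$ for some $a_j\in F$ independent of $z$. For $N\ge|F|$, some non-empty subproduct of the $a_j$ equals $1$. The corresponding assignment lies in $R^N$, so $ru\in R$.

Suppose now that $R$ is not robust. Then there are $t\notin R$ and a prime $p$ such that, for every $i$ with $p_i\ne p$, some $r^i\in R$ is congruent to $t$ modulo $C_i$. Fix also some $r\in R$. As $F\le C_i$ and $RF^m=R$, we may take $t$, $r$ and all the $r^i$ in $H^m$.

Let $x(z)$ be the assignment whose $j$-th block is $r$ if $z_j=1$ and $t$ if $z_j=0$. Then $w_N(x(z))=1$ exactly when $z_1=\dots=z_N=1$. Consider the normal subgroups
\[L_i=C_H(V_i)\prod_{j\ne i}V_j,\qquad M=\prod_{i:\,p_i\ne p}V_i.\]
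For $p_i\ne p$, the assignment $x(z)$ is congruent modulo $L_i$ to a member of $R^N$: replace each block $t$ by $r^i$. Hence $w_N(x(z))\in L_i$ for all $z$ and all these $i$. The intersection of these $L_i$ meets $M$ trivially. So $w_N(x(z))=1$ if and only if $w_N(x(z))\in M$.

We have obtained a program of length $2^{o(N)}$ over $G/M$ that computes the conjunction of $N$ bits. But $G/M$ is an extension of the $p$-group $F/M$ by $H$. This contradicts (2.4) if $H$ is abelian, and CDH in general.\qed

\section{Proof of Theorem \ref{thm:affine}}

We identify $G/F$ with $\F_2^2$ and write elements of $(G/F)^n$ as pairs $(x,y)$ of vectors in $\F_2^n$. The three factors of $F$, of orders $p_1,p_2,p_3$, are acted on through
\[\xi_1=x,\qquad\xi_2=y,\qquad\xi_3=x+y.\]

\begin{proof}[Proof of (i)]
Every element outside $F$ acts non-trivially on two of the factors. So $F$ is robust, and Theorem~\ref{thm:main}(i) with $k=3$ gives the required equations.

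Let $R\subseteq G^m$ be robust. No tuple in $RF^m$ is detected, so $RF^m=R$. Let $E_i$ be the set of values of $\xi_i$ on $R$. If two of the vectors $\xi_i$ of a tuple lie in the corresponding sets $E_i$, then the tuple lies in $R$. Hence the image of $R$ is $E_1\times E_2$, and the sum of any two different $E_i$ is contained in the third.

For $x,x',x''\in E_1$ and $y\in E_2$ we get in turn
\[x+y\in E_3,\quad x+x'+y\in E_2,\quad x+x'+x''+y\in E_3,\quad x+x'+x''\in E_1.\]
So $E_1$ is a coset. By symmetry so is $E_2$, and therefore so is $R$.
\end{proof}

For (ii) we describe the set $T$. Fix a set $\Sigma$ of at most $S$ characters $\xi\mapsto(-1)^{\langle b,\xi\rangle}$. Call a subset of $\F_2^n$ \emph{$S$-sparse over $\F_p$} if, for some such $\Sigma$, it is a union of supports of $\F_p$-linear combinations of members of $\Sigma$. We may assume that all variables occur in the equation, so $n\le\ell$.

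Write each variable as an element of $F$ times an element of the complement, and collect the factors from $F$. The equation splits into affine conditions $\langle b,\xi_i\rangle=c_i$, coming from $G/F$, and three linear equations
\[\sum_{j=1}^nh_{ij}(\xi_i)\,a_{ij}=h_{i0}(\xi_i)\qquad(i=1,2,3)\]
in unknowns $a_{ij}\in\F_{p_i}$. Each $h_{ij}$ is a combination of at most $\ell$ characters.

The $i$-th linear equation is solvable exactly when one of $h_{i1},\dots,h_{in},1-h_{i0}^{p_i-1}$ is non-zero at $\xi_i$. The indicator of an affine condition is a combination of at most two characters. Thus
\begin{equation}\label{eq:T}
T=\{(x,y):x\in A_1,\ y\in A_2,\ x+y\in A_3\},
\end{equation}
where $A_i$ is $\ell^{O(1)}$-sparse over $\F_{p_i}$.

The next lemma is a standard rank argument.

\begin{lemma}\label{lem:recombine}
Let $A$ be $S$-sparse over $\F_p$. Let $(\alpha,\beta)$ be a random pair of vectors such that always $\alpha+\beta\in A$, and let $(\alpha',\beta')$ be an independent copy. Then
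\[\Pr[\alpha+\beta'\in A]\ge\frac1{S(S+1)}.\]
\end{lemma}

\begin{proof}
Take $S+1$ independent copies $(\alpha_u,\beta_u)$. For each $u$, choose a combination $g_u$ of members of $\Sigma$ that vanishes outside $A$ and is non-zero at $\alpha_u+\beta_u$. The matrix with entries $g_u(\alpha_u+\beta_v)$ has rank at most $S$ and no zero on its diagonal. It therefore has a non-zero entry off the diagonal, so $\alpha_u+\beta_v\in A$ for some $u\ne v$. A union bound over the $S(S+1)$ ordered pairs finishes the proof.
\end{proof}

For $X,Y\subseteq\F_2^n$, let $\mathrm E(X,Y)$ be the number of solutions of $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. We combine the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} with the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}, in the following form.

\fact{5.1} \emph{If $\mathrm E(X,X)\ge|X|^3/\kappa$ with $\kappa\ge2$, then some coset $W$ satisfies $|W|\le|X|$ and $|W\cap X|\ge\kappa^{-O(1)}|X|$.}

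\begin{proof}[Proof of (ii)]
Write $a\lesssim b$ for $a\le\ell^{O(1)}b$, and $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$. Let $T_0\subseteq T$ satisfy $|T_0|\approx|T|$. We show that for each $i\in\{1,2\}$ there is a coset $W_i\subseteq\F_2^n$ with $|W_i|\lesssim|T|^{1/2}$ such that $\gtrsim|T|$ members of $T_0$ have $\xi_i\in W_i$.

Let $d_i(\xi)$ be the number of members of $T_0$ with $\xi_i=\xi$. By pigeonholing there are powers of two $D_1,D_2,D_3$ and a set $T_1\subseteq T_0$ with $|T_1|\ge|T_0|/(n+1)^3$, such that $D_i\le d_i(\xi_i)<2D_i$ on $T_1$ for all $i$. Let $X_i$ be the set of values of $\xi_i$ on $T_1$. Then $D_i|X_i|\approx|T|$.

Fix $i\ne j$. Draw $\xi_i$ and $\xi_j'$ from two independent uniform members of $T_1$. By \eqref{eq:T} and Lemma~\ref{lem:recombine}, applied to the third set $A_l$, they are the coordinates of a member of $T$ with probability $\gtrsim1$. Each particular pair of values has probability at most $4D_iD_j/|T_1|^2$. Hence $D_iD_j\gtrsim|T|$, which gives $|X_i||X_j|\lesssim|T|$.

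Any two coordinates determine a member of $T_1$, so also $|X_i||X_j|\ge|T_1|$. These estimates hold for all three pairs $i\ne j$, and therefore
\[|X_i|\approx D_i\approx|T|^{1/2}\qquad(i=1,2,3).\]
By the Cauchy--Schwarz inequality,
\[\mathrm E(X_1,X_2)\ge|T_1|^2/|X_3|\gtrsim|T|^{3/2}
\quad\text{and}\quad
\mathrm E(X_1,X_2)^2\le\mathrm E(X_1,X_1)\,\mathrm E(X_2,X_2).\]
Since $\mathrm E(X_i,X_i)\le|X_i|^3$, it follows that $\mathrm E(X_i,X_i)\approx|X_i|^3$ for $i=1,2$. Now (5.1) gives a coset $W_i$ with $|W_i|\le|X_i|$ and $|W_i\cap X_i|\gtrsim|X_i|$. At least $D_i|W_i\cap X_i|\gtrsim|T|$ members of $T_0$ have $\xi_i\in W_i$, as claimed.

Apply this first to $T_0=T$ and $i=1$. Then apply it to $T_0=\{(x,y)\in T:x\in W_1\}$ and $i=2$. The coset $W=W_1\times W_2$ has size $\lesssim|T|$ and contains $\gtrsim|T|$ members of $T$.
\end{proof}

\begin{remark}\label{rem:parsimonious}
Let $R\subseteq(G/F)^m$ be non-empty and not a coset, so that $\mathrm E(R,R)=\theta|R|^3$ with $\theta<1$. Suppose that forgetting some auxiliary variables maps $T$ bijectively onto $R^N$. The image of $W$ is a coset of size at most $\ell^c|T|$ containing at least $\ell^{-c}|T|$ members of $R^N$. Hence
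\[\theta^N|T|^3=\mathrm E(R^N,R^N)\ge\ell^{-5c}|T|^3,\]
and so $\ell=2^{\Omega(N)}$.
\end{remark}

\begin{remark}\label{rem:180}
Repeating a prime changes the picture. Take the same action on $F=\Z_3\times\Z_3\times\Z_5$, which gives a group of order $180$. Formula \eqref{eq:T} still holds. Suppose that $(x_0,y_0)\in T$. The set
\[U=\{u:x_0+u\in A_1,\ y_0+u\in A_2\}\]
contains $0$ and is $\ell^{O(1)}$-sparse over $\F_3$, since we may multiply the functions defining $A_1$ and $A_2$. Lemma~\ref{lem:recombine} with $\alpha=\beta$ uniform shows that $U$ has density $\ell^{-O(1)}$.

Apply the lemma again, to $A_3$ and the pair $(x_0+u,y_0+u)$ with $u$ uniform in $U$. It shows that $T$ has density $\ell^{-O(1)}$. Above each point of $T$, at least a $1/|F|$ fraction of the assignments are solutions. So random sampling puts $\PolSat$ for this group in $\mathsf{RP}$, with no hypothesis.
\end{remark}

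\section{Conclusion}

The robust relations divide finite groups into three classes. If the subgroup $K$ of Lemma~\ref{lem:K} is all of $G$, then no proper relation is robust. This happens for the tractable group of Remark~\ref{rem:180}. If some robust relation is not a coset, then $\PolSat(G)$ is hard under ETH. In the remaining class, $G/K$ is a non-trivial abelian group, and one equation of length $2^{o(N)}$ can express $N$ linear equations over it. Solutions may then be too rare for sampling, while the constraints supplied by Theorem~\ref{thm:main} can all be solved by linear algebra.

We have not proved tractability for the first class in general, and we know of no polynomial time algorithm for any group in the last class. This leaves two questions.

\begin{problem}
Is $\PolSat$ in $\mathsf{RP}$ for the group of order $420$ in Theorem~\ref{thm:affine}? In particular, can the coset $W$ be found efficiently?
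\end{problem}

\begin{problem}
Assume CDH, and let $G$ have Fitting length two and trivial Frattini subgroup. Is $\PolSat(G)$ in $\mathsf{RP}$ whenever all robust relations of $G$ are cosets?
\end{problem}

Together with Theorem~\ref{thm:main}, whose proof applies equally to randomized algorithms under randomized ETH, a positive answer to the second question would complete the classification for these groups.

\begin{thebibliography}{99}

\bibitem{BBR} Barrington, D.A.M., Beigel, R., Rudich, S.: Representing Boolean functions as polynomials modulo composite numbers. Comput. Complexity \textbf{4}, 367--382 (1994)

\bibitem{BST} Barrington, D.A.M., Straubing, H., Th\'erien, D.: Non-uniform automata over groups. Inf. Comput. \textbf{89}, 109--132 (1990)

\bibitem{BKW} Barto, L., Krokhin, A., Willard, R.: Polymorphisms, and how to use them. In: The Constraint Satisfaction Problem: Complexity and Approximability, Dagstuhl Follow-Ups 7, pp. 1--44 (2017)

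\bibitem{BJK} Bulatov, A., Jeavons, P., Krokhin, A.: Classifying the complexity of constraints using finite algebras. SIAM J. Comput. \textbf{34}, 720--742 (2005)

\bibitem{Cygan} Cygan, M., Fomin, F.V., Kowalik, {\L}., Lokshtanov, D., Marx, D., Pilipczuk, M., Pilipczuk, M., Saurabh, S.: Parameterized Algorithms. Springer (2015)

\bibitem{DH} Doerk, K., Hawkes, T.: Finite Soluble Groups. De Gruyter (1992)

\bibitem{FV} Feder, T., Vardi, M.Y.: The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. SIAM J. Comput. \textbf{28}, 57--104 (1998)

\bibitem{FH} F\"oldv\'ari, A., Horv\'ath, G.: The complexity of the equation solvability and equivalence problems over finite groups. Int. J. Algebra Comput. \textbf{30}, 607--623 (2020)

\bibitem{GR} Goldmann, M., Russell, A.: The complexity of solving equations over finite groups. Inf. Comput. \textbf{178}, 253--262 (2002)

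\bibitem{GGMT} Gowers, W.T., Green, B., Manners, F., Tao, T.: On a conjecture of Marton. Ann. of Math. \textbf{201}, 515--549 (2025)

\bibitem{IKK} Idziak, P.M., Kawa{\l}ek, P., Krzaczkowski, J.: Intermediate problems in modular circuits satisfiability. In: LICS 2020, pp. 578--590 (2020)

\bibitem{IKKW20} Idziak, P.M., Kawa{\l}ek, P., Krzaczkowski, J., Wei{\ss}, A.: Equation satisfiability in solvable groups. arXiv preprint (October 2020)

\bibitem{IKKW22} Idziak, P.M., Kawa{\l}ek, P., Krzaczkowski, J., Wei{\ss}, A.: Satisfiability problems for finite groups. In: ICALP 2022, LIPIcs 229, article 127 (2022)

\bibitem{IPZ} Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly exponential complexity? J. Comput. Syst. Sci. \textbf{63}, 512--530 (2001)

\bibitem{KS} Krishan, V., Sarma, J.: On $CC^0$ lower bounds for AND via torus polynomials. arXiv:2607.10236 (2026)

\bibitem{LZ} Larose, B., Z\'adori, L.: Taylor terms, constraint satisfaction and the complexity of polynomial equations over finite algebras. Int. J. Algebra Comput. \textbf{16}, 563--581 (2006)

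\bibitem{MM} Mar\'oti, M., McKenzie, R.: Existence theorems for weakly symmetric operations. Algebra Universalis \textbf{59}, 463--489 (2008)

\bibitem{TV} Tao, T., Vu, V.: Additive Combinatorics. Cambridge University Press (2006)

\bibitem{Weiss} Wei{\ss}, A.: Hardness of equations over finite solvable groups under the Exponential Time Hypothesis. In: ICALP 2020, LIPIcs 168, article 102 (2020)

\end{thebibliography}

\end{document}
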